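\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\imag}{\mathrm{i}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSO}{PSO}

\begin{document}
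\title{On normal subgroups in ultraproducts of compact simple groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stolz and Thom stated that the normal subgroups of an ultraproduct of non-abelian compact simple groups form a distributive lattice, which is a chain if the groups are finite or of bounded rank. As stated this is false. Schneider and Thom corrected the finite case and left Lie groups of unbounded rank open. We determine for every family which of the stated conclusions hold, by short commutator arguments that avoid the Liebeck--Shalev theorem. For Lie groups of unbounded rank the lattice is distributive in types B, C and D, and not in type A.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the lattice $\fN$ of normal subgroups of an ultraproduct $\bG$ of non-abelian compact simple groups $G_n$, and the subset $\fN_0$ of normal closures of single elements (the identity included). By the Peter--Weyl theorem each $G_n$ is finite or a connected Lie group with trivial centre. So the ultrafilter selects one of four types: finite or Lie, of bounded or unbounded rank. Statements about $\fN_0$ are uniform estimates in disguise, since $g$ lies in the normal closure of $h$ exactly when $g_n$ is a product of boundedly many conjugates of $h_n^{\pm1}$ for almost all $n$.

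The main theorem of Stolz and Thom \cite[Theorem~5.1]{ST} refers to a distributive lattice $L$ of decreasing functions, recalled in Section~\ref{sec:length}, and makes four assertions.
\begin{enumerate}
\item[(1)] In unbounded Lie type, $\fN_0\cong L$ and $\fN$ is distributive.
\item[(2)] In bounded Lie type, $\fN_0$ is the chain given by the functions of bounded support, and $\fN$ is a chain.
\item[(3)] In unbounded finite type, $\fN_0$ is the chain given by the $\{0,1\}$-valued functions, and $\fN$ is a chain.
\item[(4)] In bounded finite type, $\bG$ is simple.
\end{enumerate}

\emph{The theorem cannot be proved in this form, because {\rm(1)} and {\rm(3)} are false.} A counterexample to (3) is due to Schneider and Thom \cite{SchT}. Here is one to (1). In an ultraproduct of groups $\PSU(d)=\Un(d)/S^1$ with $d\to\infty$, the elements that have a unitary representative $x$ with $\rk(1-x)$ bounded form a normal subgroup. Such a representative is unique, so $\det x$ is a conjugation invariant homomorphism onto the ultrapower of $S^1$. Hence $\fN$ contains the subgroup lattice of $\mathbb{Z}^2$, in which the subgroups generated by $(1,0)$, $(0,1)$ and $(1,1)$ violate the distributive law.

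We prove Main Theorem~\ref{thm:main} instead. It contains (2) and (4) in full, and it establishes each conclusion of (1) and (3) for exactly those families in which it is true.

The case of alternating groups is due to Allsup and Kaye \cite{AK} and Ellis et al.\ \cite{EHST}, and (4) goes back to Point \cite{Point}. The closest earlier work is \cite{SchT}, which describes $\fN$ for the finite quasisimple groups. Our Theorem~\ref{thm:classical} is essentially that description, passed to the simple quotients. Both \cite{ST} and \cite{SchT} rest on the theorem of Liebeck and Shalev \cite{LS} on powers of conjugacy classes, which we do not use. For Lie groups of unbounded rank, Dowerk and Thom \cite{DT} pointed out a mistake in the proof of \cite[Lemma~4.15]{ST} and obtained bounded normal generation in $\PSU(d)$ by means of projective singular numbers. Distributivity in this case \cite[Theorem~4.20]{ST} is recorded as an open problem in \cite{SchT}, and we know of no earlier solution.

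In unbounded rank we use one idea throughout. Given $h$, choose greedily as many independent vectors as possible that $h$ moves. Where the choice stops, $h$ is (nearly) scalar. Where it succeeds, commutators with $h$ produce a standard element of the same size as $h$. The tools are classical. We trap normal subgroups between two subgroups attached to an ideal, as Bass \cite{Bass} did for linear groups and Robert \cite{Robert} for unitary groups of $C^*$-algebras. We use Higman's displacement trick \cite{Higman}, and commutators with transvections and reflections as in the simplicity proofs in \cite{Artin}. The use of root subgroups $\SU(2)$ in bounded rank follows Nikolov and Segal \cite{NS}, and the use of singular numbers follows \cite{ST,DT}.

\paragraph*{}
Section~\ref{sec:length} reduces the problem to a generation property of a length function. Section~\ref{sec:finite} verifies it for finite groups and Section~\ref{sec:lie} for Lie groups. Section~\ref{sec:conclusion} collects the results.

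\paragraph*{}
We assume the classification of finite simple groups and of compact Lie groups, and textbook facts about these groups. The only other input is Theorem~\ref{thm:width}, a bound on commutator width. No result of \cite{ST}, \cite{SchT} or \cite{DT} is used.

\section{Length functions}\label{sec:length}

We fix a non-principal ultrafilter on $\mathbb{N}$ and suppress the index $n$. Integers, vectors, subspaces and matrices may depend on $n$, and statements about them are meant for almost all $n$. A \textbf{constant} does not depend on $n$, and $a=O(b)$ means $a\le kb$ for a constant $k$. Subgroups of ultraproducts are abstract subgroups. Thus the normal closure $N(h)$ consists of the products of a constant number of conjugates of $h^{\pm1}$. We write $[x,y]=xyx^{-1}y^{-1}$.

Given a positive integer $d$, let $M$ be the ultraproduct of the sets of weakly decreasing functions $F\colon\{0,1,2,\dots\}\to[0,1]$ that vanish from $d$ on. Put $F^{(k)}(i)=F(ki)/k$, and write $F\preceq F'$ if $F^{(k)}\le F'$ for some constant $k$. Let $\equiv$ be the associated equivalence relation and $L=M/{\equiv}$. Since $F\mapsto F^{(k)}$ commutes with pointwise maxima and minima, $L$ is a distributive lattice.

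We have $F\equiv F^{(k)}$ for constant $k$. So every decreasing function with values $O(1)$ and support of size $O(d)$ defines an element of $L$, and $L$ depends on $d$ only up to constant factors. If $d$ is comparable to the rank of the groups, $L$ is the lattice of \cite{ST}.

Let $\chi_k\in L$ be the class of the indicator function of $\{0,\dots,k-1\}$, for $0\le k\le d$. Then $\chi_k\le\chi_l$ if and only if $k=O(l)$. These classes form a chain $L_{01}$, and $\chi_d$ is the greatest element of $L$. If $d$ is bounded, then $F\equiv(F(0),0,0,\dots)$ and $L$ itself is a chain.

\begin{lemma}\label{lem:L}
Let $d$ be unbounded.
\begin{enumerate}
\item If $F\vee F'=\chi_d$ in $L$, then $F=\chi_d$ or $F'=\chi_d$.
\item If $F<F'$ in $L$, then some element of $L$ lies strictly between them.
\end{enumerate}
\end{lemma}

\begin{proof}
1. There is a constant $k$ with $\max(F(i),F'(i))\ge1/k$ whenever $ki<d$. At the largest such $i$ one of the two functions is at least $1/k$, and hence it is so at all smaller $i$.

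2. Let $\kappa\le d$ be maximal with $F'^{(\kappa^2)}\not\le F$. Then $\kappa$ exceeds every constant. Put $F''=\max(F,F'^{(\kappa)})$, so that $F\preceq F''\preceq F'$. If $F''\preceq F$, then $F'^{(\kappa^2)}\le F'^{(\kappa k)}\le F$ for a constant $k$, which is false. If $F'^{(k)}\le F''$ for a constant $k$, then $F'^{(k)}\le F$, because $F'^{(\kappa)}<F'^{(k)}$ wherever the latter is positive. This is false as well.
\end{proof}

Let $\Lambda$ be $L$ or $L_{01}$. A \textbf{length function} on a group $\Gamma$ is a map $\ell\colon\Gamma\to\Lambda$ with
\[\ell(1)=0,\qquad \ell(x^{-1})=\ell(yxy^{-1})=\ell(x),\qquad \ell(xy)\le\ell(x)\vee\ell(y).\]
We use three of them.
\begin{itemize}
\item For permutations of $d$ points, $\ell(x)=\chi_k$, where $k$ is the size of the support.
\item For $d\times d$ matrices over finite fields, $\ell(x)=\chi_{\rk(1-x)}$.
\item For isometries of $\mathbb{R}^d$, $\mathbb{C}^d$ or $\mathbb{H}^d$, $\ell(x)$ is the class of $i\mapsto s_i(1-x)$. The \textbf{singular number} $s_i(a)$ is the least norm of a restriction of $a$ to a subspace of codimension at most $i$.
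\end{itemize}
In the last case, $1-xy=(1-x)+x(1-y)$ gives $s_{2i}(1-xy)\le s_i(1-x)+s_i(1-y)$, which is the required inequality.

In each application $\bG=H/Z$, where $H$ is normal in $\Gamma$ and $Z=H\cap S$ for a central subgroup $S$ of $\Gamma$. We identify $\fN$ with the lattice of normal subgroups of $H$ containing $Z$. We also fix a conjugation invariant subset $R\subset H$ containing $1$. An \textbf{ideal} of $\Lambda$ is a non-empty, downward closed subset that is closed under joins. For an ideal $I$ we have normal subgroups
\[\Gamma_I=\ell^{-1}(I),\qquad E_I=\langle R\cap\Gamma_I\rangle Z,\qquad C_I=H\cap S\Gamma_I.\]

\begin{lemma}\label{lem:sandwich}
Assume the following.
\begin{enumerate}
\item[\rm(a)] For every $h\in H$ there is $\lambda\in S$ such that $N(h)$ contains all $x\in R$ with $\ell(x)\le\ell(\lambda h)$.
\item[\rm(b)] Every $x\in R$ with $\ell(x)\le F\vee F'$ is a product of two elements of $R$, of lengths at most $F$ and $F'$.
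\item[\rm(c)] Every $F\in\Lambda$ is the length of some $x\in R$ with $\ell(x)\le\ell(\lambda x)$ for all $\lambda\in S$.
\end{enumerate}
Then $E_I\le C_J$ if and only if $I\subset J$, and every $N\in\fN$ satisfies $E_I\le N\le C_I$ for exactly one ideal $I$, its \textbf{level}. If $E_I=C_I$ for all $I$, then $\fN$ is isomorphic to the lattice of ideals of $\Lambda$, and $\fN_0\cong\Lambda$.
\end{lemma}

\begin{proof}
Let $I$ consist of those $F$ for which $N$ contains all $x\in R$ with $\ell(x)\le F$. By (b) this is an ideal. Clearly $E_I\le N$, and $N\le C_I$ by (a). For arbitrary ideals, (c) shows that $E_I\le C_J$ forces $I\subset J$. The converse is clear, and uniqueness of the level follows.

With $\lambda$ as in (a), the group $N(h)Z$ lies between $E_J$ and $C_J$ for the principal ideal $J$ generated by $\ell(\lambda h)$. By (c) every principal ideal occurs in this way. This gives the last claim.
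\end{proof}

Condition (b) is automatic when $\Lambda$ is a chain. Recall also that the ideals of a chain form a chain, and the ideals of a distributive lattice form a distributive lattice.

\section{Ultraproducts of finite simple groups}\label{sec:finite}

The following result is due to Wilson \cite[Proposition~2.4]{Wilson} for simple groups, and extends by a theorem of Blau \cite{Blau}; see \cite[Section~1.3.2]{NS}.

\begin{theorem}\label{thm:width}
There is a constant $\delta$ such that every element of every finite quasisimple group is a product of $\delta$ commutators.
\end{theorem}

We only need the consequence that ultraproducts of finite quasisimple groups are perfect.

\begin{lemma}\label{lem:displace}
Let $P$ be a perfect subgroup and $N$ a normal subgroup of some group. If $tPt^{-1}$ commutes with $P$ for some $t\in N$, then $P\le N$.
\end{lemma}

\begin{proof}
Modulo $N$ each $x\in P$ equals $txt^{-1}$. So the image of $P$ is abelian as well as perfect.
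\end{proof}

\subsection{Some geometry}\label{ssec:geometry}

Let $H$ be one of the finite classical groups $\SL$, $\Sp$, $\SU$, $\Omega$, of large rank. Orthogonal groups of odd dimension in characteristic $2$ are counted as symplectic.

In the last three cases let $V=V_+=V_-$ be the natural module and $\Gamma$ its isometry group. The form is non-degenerate, linear in the first variable, and satisfies $(y,x)=\varepsilon\overline{(x,y)}$ with $\varepsilon=\pm1$. In the orthogonal case it is the polar form of a quadratic form $Q$, which isometries also preserve.

In the linear case let $\Gamma=\GL(V_+)$ act on $V=V_+\oplus V_-$, where $V_-$ is the dual of $V_+$. It preserves $Q(v+f)=f(v)$. In this case subspaces are understood to be sums of a subspace of $V_+$ and one of $V_-$, and isometries to respect this decomposition.

Let $d=\dim V\ge100$, and let $S$ be the group of elements of $\Gamma$ that are scalar on $V_+$. Then $Z=H\cap S$ is the centre of $H$. A subspace is \textbf{singular} if the form (and $Q$) vanishes on it, and \textbf{hyperbolic} if it is an orthogonal sum of hyperbolic planes. For non-degenerate $U$, let $\Gamma(U)$ and $H(U)$ be the pointwise stabilizers of $U^\perp$ in $\Gamma$ and $H$. These are the corresponding classical groups of $U$. An element $x\in H$ lies in $H(U)$ as soon as $U$ contains the image of $1-x$. We use three standard facts \cite{Taylor}, for $U$ non-degenerate.
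\begin{itemize}
\item $U$ contains a hyperbolic subspace of codimension at most $2$.
\item Every isometry between subspaces of $U$ extends to an element of $\Gamma(U)$. This is Witt's theorem; in the linear case it amounts to extending bases.
\item $\Gamma=H\,\Gamma(P)$ for every hyperbolic plane $P$. Indeed, the invariants that define $H$ (determinant, spinor norm, Dickson invariant) take all their values on $\Gamma(P)$.
\end{itemize}

\begin{lemma}\label{lem:witt}
Let $X\subset U$ with $U$ non-degenerate, $\dim X\le m$ and $\dim U\ge2m+4$. Then $X$ lies in a hyperbolic subspace of $U$ of dimension $2m$, and every isometric embedding $X\to U$ is induced by an element of $H(U)$.
\end{lemma}

\begin{proof}
The space $X$ embeds isometrically, as a graph, in the hyperbolic space $X\oplus X^*$. So it embeds in a hyperbolic subspace of $U$ of dimension $2m$, and Witt's theorem gives the first claim. It follows that $U$ contains a hyperbolic plane $P\perp X$. Extend the given embedding to an element of $\Gamma(U)$ and multiply on the right by a suitable element of $\Gamma(P)$.
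\end{proof}

\begin{lemma}\label{lem:fragment}
Every $x\in H$ is a product of at most $\rk(1-x)$ elements $y\in H$ with $\rk(1-y)\le12$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:witt}, $x\in H(U)$ for a non-degenerate $U$ with $\dim U\le2\rk(1-x)+4$. Suppose $\dim U\ge12$, and take a hyperbolic plane $P\subset U$. Then $P+xP$ lies in a hyperbolic $U'\subset U$ of dimension $8$, and some $y\in H(U')$ agrees with $x$ on $P$. Thus $y^{-1}x\in H(U\cap P^\perp)$. Repeat this until the dimension is below $12$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $g\in H$, and let $W$ be maximal among the singular subspaces of $V_+$ with $W\cap gW=0$. Then $\rk(1-\lambda g)\le100\dim W$ for some $\lambda\in S$.
\end{lemma}

\begin{proof}
We may assume $j=\dim W<d/100$. Put $X=W+gW$, choose a hyperbolic $U\supset X$ of dimension $4j$, and let $Y=U^\perp\cap V_+$. If $v\in Y$ is a non-zero singular vector, then $W+\langle v\rangle$ is singular. By maximality $gv\in\mu_vv+X$ for a scalar $\mu_v$.

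If two such vectors $v,v'$ are independent and orthogonal, then $v+v'$ is singular, and $\mu_v=\mu_{v+v'}=\mu_{v'}$ because $Y\cap X=0$. Any two singular vectors of $Y$ are orthogonal to a third one outside their span, so $\mu_v=\mu$ does not depend on $v$. Singular vectors span $Y$. Hence $(g-\mu)Y\subset X$, and $g-\mu$ has rank at most $6j$ on $V_+$.

In particular $\mu\ne0$. Outside the linear case the eigenspace has dimension greater than $d/2$, so the form does not vanish on it, and $\mu\bar\mu=1$. Thus $\mu^{-1}$ defines $\lambda\in S$ with $\rk(1-\lambda g)\le12j$.
\end{proof}

Let $v$ and $w$ be $j$-tuples in $V_+$ and $V_-$ whose entries together span a singular subspace. Define
\[z(v,w)\colon x\mapsto x+\sum_{i=1}^j\bigl((x,w_i)v_i-\varepsilon(x,v_i)w_i\bigr).\]
This is the product of the commuting Siegel transformations $z(v_i,w_i)$, which are transvections in the linear case, and it lies in $H$. From the formula,
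\[y\,z(v,w)\,y^{-1}=z(yv,yw),\qquad z(v+u,w)=z(v,w)\,z(u,w),\]
the first for $y\in\Gamma$ and the second whenever $u,v,w$ together span a singular subspace. We call $(v,w)$ a \textbf{frame} of length $j$ if its $2j$ entries are independent. Then $\rk(1-z(v,w))=2j$. By Lemma~\ref{lem:witt}, $H$ is transitive on frames of length $j$ if $4j+4\le d$.

\subsection{Normal subgroups of ultraproducts of finite simple groups}

\begin{proposition}\label{prop:boundedfinite}
If $\bG$ is of bounded finite type, then $\bG$ is simple.
\end{proposition}

\begin{proof}
If the orders are bounded, $\bG$ is isomorphic to one of the $G_n$. Otherwise we may assume that the $G_n$ are groups of one fixed Lie type. They have $BN$-pairs with a fixed finite irreducible Weyl group and with Borel subgroups $B_n$ that are soluble of bounded derived length. Since the Weyl group is fixed, the Bruhat decomposition and the axioms of a $BN$-pair pass to $\bG$, with $B$ the ultraproduct of the $B_n$.

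Tits' criterion \cite[Theorem~11.1.1]{Carter} says that a perfect group with an irreducible $BN$-pair is simple if $B$ is soluble and contains no non-trivial normal subgroup of the whole group. Here $\bG$ is perfect and $B$ is soluble. Every $g_n\neq1$ has a conjugate outside $B_n$, so every $g\ne1$ has a conjugate outside $B$.
\end{proof}

\begin{proposition}\label{prop:alt}
If $\bG$ is an ultraproduct of alternating groups of unbounded degree, then $\fN_0\cong L_{01}$ and $\fN$ is a chain.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:sandwich} with $\Gamma=H=R=\bG$ and $S=1$, so that $E_I=C_I$. Only (a) needs proof. Let $g\ne1$ have support of size $k$.

If $k\le12$, let $U$ be a set of $12$ points containing the support. The simple group $\Alt(U)$ contains $g$, so it lies in $N(g)$. If $k>12$, let $U$ be maximal with $U\cap gU=\emptyset$. The support lies in $U\cup gU\cup g^{-1}U$, so $|U|\ge k/3>4$, and $\Alt(U)\le N(g)$ by Lemma~\ref{lem:displace}.

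In both cases $N(g)$ contains all even permutations that move at most $|U|$ points. An even permutation moving $O(k)$ points is a product of $O(k)$ three-cycles. These can be grouped into a constant number of batches of size at most $|U|/3$.
\end{proof}

For the rest of this section $\Gamma,H,S,Z$ denote ultraproducts of the groups of Subsection~\ref{ssec:geometry}, with $d$ unbounded.

\begin{proposition}\label{prop:finitegen}
For every $g\in H$ there is $\lambda\in S$ such that $N(g)$ contains all $x\in H$ with $\rk(1-x)=O(\rk(1-\lambda g))$.
\end{proposition}

\begin{proof}
Take $W$ and $\lambda$ from Lemma~\ref{lem:greedy}. If $W=0$ there is nothing to prove. Otherwise shrink $W$, if necessary, so that $j=\dim W$ satisfies $1\le j\le d/100$ and still $\rk(1-\lambda g)=O(j)$. Write $N=N(g)$.

\emph{Step 1: $N$ contains $z(v,w)$ for all frames of length $j$.}
Let $v$ be a basis of $W$, and let $U_1\supset W+gW$ be hyperbolic of dimension $4j$. The space $U_1^\perp\cap g^{-1}U_1^\perp$ has codimension at most $8j$, so we can choose $w$ in it such that $(v,w)$ is a frame. As $w$ and $gw$ lie in $U_1^\perp$, the span of $gv$ meets the span of $v,w,gw$ trivially.

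Let $U_2$ be hyperbolic of dimension $8j$ and contain $v,w,gv,gw$. Let $u$ be a basis of a $j$-dimensional singular subspace of $U_2^\perp\cap V_+$. The linear map that fixes $v,w,gw$ and sends $gv$ to $gv+u$ is an isometric embedding, so it is induced by some $y\in H$. Modulo $N$ we have $z(v,w)=z(gv,gw)$. Conjugating this by $y$ gives, again modulo $N$,
\[z(v,w)=z(gv+u,gw)=z(gv,gw)\,z(u,gw).\]
Hence $z(u,gw)\in N$. Since $(u,gw)$ is a frame and $H$ is transitive on frames, the claim follows.

\emph{Step 2: $N$ contains all $x\in H$ with $\rk(1-x)\le12j$.}
Such an $x$ lies in $H(U)$ for a hyperbolic $U$ of dimension $24j$. Take a hyperbolic $U'\perp U$ of the same dimension. Choose hyperbolic bases $(e,f)$ of $U$ and $(e',f')$ of $U'$, with $e,e'$ in $V_+$, with $f,f'$ in $V_-$, and with $(e_i,f_i)=(e_i',f_i')=1$. Then $(e,f')$ and $(e',f)$ are frames of length $12j$. Cutting each into twelve frames of length $j$, we get from Step~1 that
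\[t=z(e,f')\,z(e',f)^{-1}\,z(e,f')\in N.\]
One computes $te=-e'$ and $tf=-f'$, so $tH(U)t^{-1}=H(U')$ commutes with $H(U)$. The group $H(U)$ is an ultraproduct of quasisimple groups, so $H(U)\le N$ by Lemma~\ref{lem:displace}.

Finally let $\rk(1-x)=O(j)$. Grouping the factors from Lemma~\ref{lem:fragment} into batches of at most $j$ writes $x$ as a product of a constant number of elements covered by Step~2.
\end{proof}

Put $A=S/Z$. This is an ultraproduct of cyclic groups, of order
\[a=\begin{cases}
(q-1)/\gcd(m,q-1)&\text{for }\PSL_m(q),\\
(q+1)/\gcd(m,q+1)&\text{for }\PSU_m(q),\\
2&\text{for orthogonal groups with $q$ odd and }-1\notin\Omega,\\
1&\text{otherwise.}
\end{cases}\]

\begin{theorem}\label{thm:classical}
Let $\bG$ be an ultraproduct of finite simple classical groups of unbounded rank. Then $\fN\setminus\{1,\bG\}$ is order isomorphic to the product of the chain of proper non-zero ideals of $L_{01}$ with the subgroup lattice of $A$. If $A=1$, then $\fN_0\cong L_{01}$.
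\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:sandwich} with $R=H$ and $\Lambda=L_{01}$. Condition (a) is Proposition~\ref{prop:finitegen}. For (c), a frame of length $\lceil k/8\rceil$ gives an element $x$ with $\ell(x)=\chi_k$ whose fixed space has dimension at least $d/2$. Then $\ell(\lambda x)=\chi_d$ for all $\lambda\ne1$ in $S$.

For $I=\{0\}$ we have $E_I=C_I=Z$, and for $I=\Lambda$ we have $E_I=C_I=H$. For any other ideal, $S\cap\Gamma_I=1$. So $\lambda x\mapsto\lambda$, for $\lambda\in S$ and $x\in\Gamma_I$, is a conjugation invariant homomorphism $C_I\to S$ with kernel $H\cap\Gamma_I$. It is onto, because $S\subset H\,\Gamma(P)$ and $\Gamma(P)\le\Gamma_I$ for a hyperbolic plane $P$. Hence $C_I/E_I\cong A$, and the normal subgroups of level $I$ correspond to the subgroups of $A$. These isomorphisms are compatible with inclusions of ideals, and the theorem follows.
\end{proof}

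\begin{corollary}\label{cor:classical}
In this situation $\fN$ is a chain if and only if $A=1$, and the same holds for $\fN_0$. The lattice $\fN$ is distributive if and only if $A$ is finite.
\end{corollary}

\begin{proof}
The elements $\chi_1$ and $\chi_{\lfloor\sqrt d\rfloor}$ generate distinct proper non-zero ideals, so the product is a chain only if $A=1$. Two incomparable normal subgroups contain elements with incomparable normal closures, which gives the claim on $\fN_0$.

If $a$ is bounded, $A$ is finite cyclic and its subgroup lattice is distributive. Distributivity is preserved by products and by adjoining a new top and bottom. If $a$ is unbounded, the residues of $1$ and $\lfloor\sqrt a\rfloor$ modulo $a$ generate a copy of $\mathbb{Z}^2$ in $A$, and distributivity fails.
\end{proof}

\section{Ultraproducts of compact connected simple Lie groups}\label{sec:lie}

\subsection{Bounded generation in compact connected simple Lie groups}

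We begin with a single group.

\begin{lemma}\label{lem:fixedgroup}
Let $K$ be a compact connected simple Lie group with trivial centre, and put $|g|=\|1-\Ad g\|$, the operator norm for an invariant inner product. There is $c$ such that, for $h\neq1$, every $g\in K$ is a product of at most $c(1+|g|/|h|)$ conjugates of $h^{\pm1}$.
\end{lemma}

\begin{proof}
Conjugate $h$ into a fixed maximal torus. There is a root $\alpha$ with $|h|=|1-\alpha(h)|$. Write $\alpha(h)=e^{\imag\theta}$, where $|h|\le|\theta|\le\pi$. Let $\varphi\colon\SU(2)\to K$ be the homomorphism attached to $\alpha$, and define $X\ne0$ by $\varphi(\diag(e^{\imag t},e^{-\imag t}))=\exp(tX)$.

The kernel of $\alpha$ centralizes the image of $\varphi$. Hence $[h,\varphi(y)]=\varphi([a,y])$ for $a=\diag(e^{\imag\theta/2},e^{-\imag\theta/2})$. The trace of $[a,y]$ is $2$ for $y=1$ and $2\cos\theta$ for antidiagonal $y$. Since $\SU(2)$ is connected and the trace determines its conjugacy classes, $\exp(tX)$ is conjugate to some $[h,\varphi(y)]$ whenever $|t|\le|h|$. So for any $t$ it is a product of $2\lceil|t|/|h|\rceil$ conjugates of $h^{\pm1}$.

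The adjoint representation is irreducible, so some conjugates $X_1,\dots,X_D$ of $X$ form a basis of the Lie algebra. By the inverse function theorem there are $\eta,c'>0$ such that every $g$ with $|g|\le\eta$ equals $\exp(t_1X_1)\cdots\exp(t_DX_D)$ with $|t_i|\le c'|g|$. As there are finitely many roots, $\eta$ and $c'$ can be chosen independently of $h$. This proves the lemma for $|g|\le\eta$. By compactness and connectedness, any other $g$ is a product of boundedly many such elements.
\end{proof}

In large rank the groups are classical. Let $V=\K^d$ with $d\ge100$, a right vector space over $\K=\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$. Correspondingly let
\[\Gamma=\Or(d),\ \Un(d),\ \Sp(d),\qquad H=\SO(d),\ \Un(d),\ \Sp(d),\]
and let $S$ be the centre of $\Gamma$. The groups $H/Z$ are the compact simple groups of types B and D, of type A, and of type C, respectively.

A \textbf{rotation} with \textbf{angles} $\theta_0,\theta_1,\ldots\in[0,\pi]$ is an element that acts on mutually orthogonal $\K$-planes, in suitable orthonormal bases, by the real matrices
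$\left(\begin{smallmatrix}\cos\theta_i&-\sin\theta_i\\ \sin\theta_i&\cos\theta_i\end{smallmatrix}\right)$,
and trivially on their orthogonal complement. Zero angles may be added or dropped. Rotations lie in $H$. Two rotations with the same angles are conjugate in $\Gamma$, and also in $H$ if they fix a non-zero vector.

For a unit vector $v$ let $\rho_v\in\Gamma$ act as $-1$ on $v\K$ and trivially on $v^\perp$. Given $h\in\Gamma$, let $\phi\in[0,\pi/2]$ be the angle between the lines $v\K$ and $hv\K$, so that $\cos\phi=|(v,hv)|$. The second line is spanned by $v\cos\phi+u\sin\phi$ for a unit vector $u\perp v$. Hence $[h,\rho_v]=\rho_{hv}\rho_v$ is a rotation with the single angle $2\phi$, and
\[\|h\rho_v-\rho_vh\|=2\sin\phi.\]
Put $m=2\lfloor d/8\rfloor$, and let $v_0,\dots,v_{m-1}$ be unit vectors with associated angles $\phi_i$. Then $y=\prod_i\rho_{v_i}$ lies in $H$, since $m$ is even, and
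\begin{equation}\label{eq:rotation}
\parbox{0.8\textwidth}{if the spaces $v_i\K+hv_i\K$ are mutually orthogonal, then $[h,y]$ is a rotation with angles $2\phi_0,\dots,2\phi_{m-1}$.}
\end{equation}

\begin{lemma}\label{lem:extract}
For every $h\in H$ there are $y\in H$ and $\lambda\in S$ such that $[h,y]$ is a rotation with angles $\theta_0\ge\theta_1\ge\dots$, where $\theta_i=0$ for $i\ge m$, and
\[s_{5i}(1-\lambda h)\le7\theta_i\qquad\text{for all }i\ge0.\]
\end{lemma}

\begin{proof}
Put $Y_0=V$. For $i=0,\dots,m-1$ choose a unit vector $v_i\in Y_i$ that maximizes $\|h\rho_{v_i}-\rho_{v_i}h\|$, call the maximum $\delta_i$, and put
\[Y_{i+1}=Y_i\cap\{v_i,hv_i,h^{-1}v_i\}^\perp.\]
The $\delta_i$ decrease, and $Y_i$ has codimension at most $3i$ and dimension at least $3$. By \eqref{eq:rotation} we obtain a rotation $[h,y]$ with decreasing angles $\theta_i$, where $\delta_i=2\sin(\theta_i/2)\le\theta_i$.

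Write $v=v_{m-1}$ and $\delta=\delta_{m-1}$. There is $\mu\in\K$ of norm $1$ with
\[|hv-v\mu|=2\sin(\theta_{m-1}/4)\le\delta.\]
Let $i<m$ and let $u\in Y_i$ be a unit vector. Choose a unit vector $w\in Y_i$ orthogonal to $u$ and $v$. Then $x=\rho_{(w-u)/\sqrt2}\,\rho_{(v-w)/\sqrt2}$ maps $v$ to $u$, and $\|hx-xh\|\le2\delta_i$ by the choice of $\delta_i$. Therefore
\begin{equation}\label{eq:schur}
|hu-u\mu|\le|hxv-xhv|+|x(hv-v\mu)|\le3\delta_i.
\end{equation}
If $\K\ne\mathbb{H}$, take $\lambda=\mu^{-1}$. If $\K=\mathbb{H}$, choose a unit quaternion $a$ with $a\mu a^{-1}=\bar\mu$. Then \eqref{eq:schur} for $u=va$ and $i=m-1$ gives $|hv-v\bar\mu|\le3\delta$. So $|\mu-\bar\mu|\le4\delta$, and $\mu$ is within $4\delta$ of some $\lambda\in\{\pm1\}$.

In all cases $1-\lambda h$ has norm at most $7\delta_i$ on $Y_i$, which proves the claim for $i<m$. For $i\ge m$ we have $5i\ge d$, and the singular number vanishes.
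\end{proof}

\subsection{Normal subgroups of ultraproducts of compact connected simple Lie groups}

\begin{theorem}\label{thm:boundedlie}
If $\bG$ is of bounded Lie type, then $\fN_0$ is isomorphic to the chain $L$, and $\fN$ is a chain.
\end{theorem}

\begin{proof}
We may assume that all $G_n$ equal one group $K$. Apply Lemma~\ref{lem:sandwich} to the adjoint representation, with $\Gamma=H=R=\bG$ and $S=1$, so that $E_I=C_I$. As $d$ is bounded, $\ell(g)\le\ell(h)$ means $|g|=O(|h|)$. Thus (a) is Lemma~\ref{lem:fixedgroup}. Condition (c) holds because $|\cdot|$ takes all sufficiently small non-negative values on $K$.
\end{proof}

From now on $\Gamma,H,S,Z$ denote ultraproducts of the classical groups above, with $\K$ fixed and $d$ unbounded. Let $\Lambda=L$, and let $R$ be the set of rotations. The length of a rotation is the class of its sequence of angles, in decreasing order.

\begin{theorem}\label{thm:liesandwich}
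Conditions {\rm(a)--(c)} of Lemma~\ref{lem:sandwich} hold. In particular every $N\in\fN$ satisfies $E_I\le N\le C_I$ for a unique ideal $I$ of $L$.
\end{theorem}

\begin{proof}
(a) Take $a=[h,y]\in N(h)$, its angles $\theta_i$, and $\lambda$ from Lemma~\ref{lem:extract}. Then $\ell(\lambda h)\le\ell(a)$.

We first show that $N(h)$ contains every rotation with angles $\psi_i\le\theta_i$. Since $3m\le d$, the bases of the $m$ planes of $a$ extend by fixed vectors of $a$ to mutually orthogonal orthonormal triples. On the real span of the $i$-th triple, $a$ is a rotation of $\mathbb{R}^3$ through $\theta_i$. By continuity it moves some unit vector $v_i$ through exactly $\psi_i/2$. By \eqref{eq:rotation}, some commutator of $a$ with an element of $H$ has the angles $\psi_i$. All rotations with these angles are conjugate in $H$.

Now let $x$ be a rotation with $\ell(x)\le\ell(a)$. Its angles $\psi_0\ge\psi_1\ge\dots$ satisfy $\psi_{ki}\le k\theta_i$ for a constant $k$. Sorting its planes by their index modulo $k$ gives $x=x_0\cdots x_{k-1}$. Here $x_r$ is the $k$-th power of a rotation with angles $\psi_{ki+r}/k\le\theta_i$. Hence $x\in N(h)$.

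(b) Let $x$ have decreasing angles $\psi_i$. After replacing $F$ by the equivalent function $i\mapsto kF(\lfloor i/k\rfloor)$ for a large constant $k$, and $F'$ likewise, we have $\psi_i\le\max(F(i),F'(i))$. Write $x=x'x''$, where $x'$ carries the planes with $\psi_i\le F(i)$ and $x''$ the others. Then $\ell(x')\le F$ and $\ell(x'')\le F'$.

(c) The rotation $x$ with angles $F(8i)$ has length $F$ and a fixed space of dimension at least $d/2$. For $\lambda\in S$ this gives $s_i(1-\lambda x)\ge|1-\lambda|$ for $i<d/2$. So $\ell(\lambda)\le\ell(\lambda x)$, and $\ell(x)\le\ell(\lambda)\vee\ell(\lambda x)=\ell(\lambda x)$.
\end{proof}

\begin{lemma}\label{lem:central}
The group $C_I/E_I$ is central in $H/E_I$. If $\K\ne\mathbb{C}$, then $E_I=(H\cap\Gamma_I)Z$.
\end{lemma}

\begin{proof}
For $\K=\mathbb{R}$ every element of $H$ is a rotation, and both claims follow because $[H,C_I]\le H\cap\Gamma_I$.

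Otherwise $H=\Gamma$, and every $x\in\Gamma_I$ is diagonal in some orthonormal basis, with entries $e^{\imag t}$, $|t|\le\pi$. So $x$ is a product of four elements $a\in\Gamma_I$, each supported on a subspace of dimension at most $d/3$. Given a conjugate $a'$ of such an $a$, choose a third conjugate $b$ whose support is orthogonal to those of $a$ and $a'$. Since $\diag(e^{\imag t},e^{-\imag t})$ is a rotation, so are $ab^{-1}$ and $a'b^{-1}$, and both lie in $\Gamma_I$. Hence $a=b=a'$ modulo $E_I$. This shows that $\Gamma_I$, and with it $C_I$, is central modulo $E_I$.

For $\K=\mathbb{H}$, halving each $t$ gives $x=y^2$ with $y\in\Gamma_I$. As $y$ is conjugate to $y^{-1}$, we get $x\in E_I$.
\end{proof}

\subsection{The lattice of normal subgroups}

\begin{theorem}\label{thm:lielattice}
Let $\bG$ be of unbounded Lie type.
\begin{enumerate}
\item For the groups $\PSp(d)$, and $\PSO(d)$ with $d$ even, $\fN_0\cong L$, and $\fN$ is isomorphic to the distributive lattice of ideals of $L$.
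\item For the groups $\SO(d)$ with $d$ odd, $\fN$ is distributive but $\fN_0\not\cong L$.
\item For the groups $\PSU(d)$, $\fN$ is not distributive and $\fN_0\not\cong L$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Here $S=Z\le H$, so $C_I=(H\cap\Gamma_I)Z=E_I$ by Lemma~\ref{lem:central}. Apply Lemma~\ref{lem:sandwich}.

For the other two parts let $J$ be the ideal generated by $\chi_1$. Then $\Gamma_J$ consists of the $x$ with $\rk(1-x)$ bounded. A rotation with the single angle $\pi$ lies in $E_J$ and generates a normal subgroup of level $J$, so $E_J\in\fN_0$. By Lemma~\ref{lem:L}, $\fN_0\not\cong L$ will follow if $E_J$ has index $2$ in another member of $\fN_0$.

2. Here $Z=1$ and $E_I=H\cap\Gamma_I$. Fix a unit vector $v$ and put $\sigma=-\rho_v\in H$. An orthogonal matrix of determinant $-1$ has the eigenvalue $-1$, so $\Gamma_I$ contains one if and only if $\chi_1\in I$. Thus $C_I=E_I$ if $\chi_1\notin I$, and $C_I=E_I\langle\sigma\rangle$ if $\chi_1\in I$. Moreover $\ell(\sigma)=\chi_d$, so $\sigma\in E_I$ only for $I=L$.

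Attach to $N\in\fN$ its level, together with the digit $1$ if $\sigma\in N$ and $0$ otherwise. This is an order isomorphism from $\fN$ onto
\[\{(I,0)\mid I\ne L\}\cup\{(I,1)\mid\chi_1\in I\}.\]
By Lemma~\ref{lem:L} the join of two proper ideals is proper. So this set is a sublattice of the product of the lattice of ideals with $\{0,1\}$, and is distributive. Finally $N(\sigma)=C_J$ contains $E_J$ with index $2$.

3. Here $C_J=S\times\Gamma_J$. The determinant of the second component is a conjugation invariant homomorphism from $C_J$ onto the ultrapower of $S^1$, and it is trivial on $E_J$. The preimages of subgroups form a sublattice of $\fN$. It is not distributive, since $S^1$ contains $\mathbb{Z}^2$.

The element $\rho_v$ has order $2$ and determinant $-1$, and $N(\rho_v)Z$ has level $J$. By Lemma~\ref{lem:central} this group equals $E_J\langle\rho_v\rangle$, which contains $E_J$ with index $2$.
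\end{proof}

\section{Conclusion}\label{sec:conclusion}

The ultrafilter selects one of the four types and, in unbounded rank, one family of alternating or classical groups. Let $L$ be formed with $d$ equal to the rank of the groups, or to the degree for alternating groups. For alternating groups put $A=1$. For finite classical groups let $A$ be the ultraproduct of cyclic groups defined before Theorem~\ref{thm:classical}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\bG$ be an ultraproduct of non-abelian compact simple groups.
\begin{enumerate}
\item Let $\bG$ be of unbounded Lie type. Every normal subgroup lies between $E_I$ and $C_I$ for a unique ideal $I$ of $L$, and $C_I/E_I$ is central in $\bG/E_I$. The lattice $\fN$ is distributive exactly in types {\rm B}, {\rm C} and {\rm D}. We have $\fN_0\cong L$ exactly in types {\rm C} and {\rm D}.
\item Let $\bG$ be of bounded Lie type. Then $\fN_0$ is isomorphic to the chain of classes of functions of bounded support, and $\fN$ is a chain.
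\item Let $\bG$ be of unbounded finite type. If $A=1$, then $\fN_0\cong L_{01}$ and $\fN$ is a chain. Otherwise neither is a chain. In all cases $\fN\setminus\{1,\bG\}$ is the product of a chain with the subgroup lattice of $A$, and $\fN$ is distributive if and only if $A$ is finite.
\item Let $\bG$ be of bounded finite type. Then $\bG$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 combines Theorem~\ref{thm:liesandwich}, Lemma~\ref{lem:central} and Theorem~\ref{thm:lielattice}. Part 2 is Theorem~\ref{thm:boundedlie}. Part 3 combines Proposition~\ref{prop:alt}, Theorem~\ref{thm:classical} and Corollary~\ref{cor:classical}. Part 4 is Proposition~\ref{prop:boundedfinite}.
\end{proof}

This decides every assertion of \cite[Theorem~5.1]{ST} in every family. It also describes $\fN$ completely, except for $\PSU(d)$ with $d$ unbounded, where we have not computed the abelian groups $C_I/E_I$.

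\end{document}
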